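# A short proof of the Kustermans–Murphy–Tuset construction of differential calculi

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kustermans, Murphy and Tuset construct differential calculi from twisted graded traces, or equivalently from twisted cyclic cocycles. They show that invariant traces give covariant calculi, and they recover Woronowicz's three-dimensional calculus on $SU_q(2)$. We give a short proof of these results. The trace property, the quotient calculus and its twist all come from one subalgebra of $\Omega\times\Omega$. Covariance follows from the antipode axiom, so no Haar integral is needed. We also correct a faithfulness assertion in the non-unital case.

## 1. The theorem

Numbering and comparisons refer to the arXiv version of [KMT]. I have not checked whether the journal version differs.

### Definitions

Let $A\neq0$ be a unital complex algebra. A *calculus* over $A$ is a differential graded (DG) algebra $\Omega=\bigoplus_{n\ge0}\Omega_n$, not necessarily unital, which has $\Omega_0=A$ and is generated by $A$ and $dA$. It is *$N$-dimensional* if $\Omega_N$ is its last non-zero component. Let $\Omega^+$ be $\Omega$ with a new unit $1^+$ adjoined in degree $0$, with $d1^+=0$.

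The universal calculus $\bar\Omega$ has $\bar\Omega_n\cong A^+\otimes A^{\otimes n}$ for $n\geq 1$, via $a_0\,da_1\cdots da_n$. The universal unital calculus is denoted $\tilde\Omega$. Automorphisms of $A$ extend to DG automorphisms of both.

A linear functional $\int$ on $\Omega$ is *closed* if $\int d=0$, and *$N$-dimensional* if it vanishes outside degree $N$. It is a *twisted graded trace* if some DG automorphism $\hat\sigma$ of $\Omega$, called its *twist*, satisfies
$$\int\eta y=(-1)^{kl}\int\hat\sigma(y)\eta\qquad(y\in\Omega_k,\ \eta\in\Omega_l).$$

The *left kernel* of $\int$ is $L=\{y:\int\Omega y=0\}$. The functional is *left faithful* if $L=0$, and *weakly faithful* if $L\cap A=0$. We work with
$$I=\operatorname{span}\Big\{y\text{ homogeneous}:\int\Omega^+y=0\Big\}\subseteq L,$$
and call $\int$ *nondegenerate* if $I=0$. Since $1^+a=1a$, we have $I\cap A=L\cap A$.

If $\int$ is $N$-dimensional, then $L$ is graded and $I=L\cap\ker\int$. Thus $\Omega/I$ is the quotient $\Omega/L$ of [KMT] whenever $\int$ descends to the latter, and the induced functional is then left faithful. In particular, for $N$-dimensional $\int$,
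$$I=L\quad\text{if }\int1\omega=\int\omega\text{ for all }\omega,\text{ for example if }\Omega\text{ is unital.}\tag{1}$$

The *character* of an $N$-dimensional functional is
$$\varphi(a_0,\dots,a_N)=\int a_0\,da_1\cdots da_N.$$
Given an automorphism $\sigma$ of $A$, a multilinear form $\varphi$ is a *twisted cyclic $N$-cocycle* if $\lambda\varphi=\varphi$ and $\mathbf b\varphi=0$, where
$$\begin{aligned}
\lambda\varphi(a_0,\dots,a_N)&=(-1)^N\varphi(\sigma(a_N),a_0,\dots,a_{N-1}),\\
\mathbf b\varphi(a_0,\dots,a_{N+1})&=\sum_{i=0}^N(-1)^i\varphi(a_0,\dots,a_ia_{i+1},\dots,a_{N+1})\\
&\qquad+(-1)^{N+1}\varphi(\sigma(a_{N+1})a_0,a_1,\dots,a_N).
\end{aligned}$$
It is *left faithful* if $\varphi(aa_0,a_1,\dots,a_N)=0$ for all $a_0,\dots,a_N$ forces $a=0$. It is *normalized* if $N=0$ or $\varphi(1,a_1,\dots,a_N)$ vanishes identically.

Now let $(A,\Delta,\varepsilon,S)$ be a Hopf algebra. A unital calculus is *left-covariant* if $\Delta$ extends to a multiplicative coaction $\delta(y)=y_{(-1)}\otimes y_{(0)}$ with $\delta d=(\mathrm{id}\otimes d)\delta$. ([KMT] ask only for a bimodule map; multiplicativity then follows from $(da)y=d(ay)-a\,dy$.) We call $\int$, respectively $\varphi$, *left-invariant* if
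$$y_{(-1)}\int y_{(0)}=\Big(\int y\Big)1,\qquad a_{0(1)}\cdots a_{N(1)}\,\varphi(a_{0(2)},\dots,a_{N(2)})=\varphi(a_0,\dots,a_N)1.$$

### Statement

The principal result of [KMT], the construction of calculi from traces, is spread over several statements there. We collect them in one theorem.

**Theorem A.** *Let $\sigma$ be an automorphism of $A$. For a functional $\int$ on a calculus $\Omega$ over $A$, consider the condition*
$$\int\eta a=\int\sigma(a)\eta\qquad(a\in A,\ \eta\in\Omega).\tag{T}$$

**(a)** *Let $\int$ be closed and satisfy* (T). *Then $I$ is a DG ideal, and $\int$ induces a nondegenerate closed twisted graded trace on $\Omega/I$, with twist induced by $\sigma$. Moreover:*

- *If $\sigma$ extends to a DG automorphism of $\Omega$, then $\int$ is a twisted graded trace on $\Omega$ with that twist.*
- *If $\int$ is $N$-dimensional and weakly faithful, then $\Omega/I$ is an $N$-dimensional calculus over $A$.*
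- *If $\int$ is self-adjoint for a graded involution of $\Omega$, then the involution descends to $\Omega/I$.*

**(b)** *A closed $N$-dimensional functional satisfies* (T) *if and only if its character is a twisted cyclic cocycle. Every twisted cyclic $N$-cocycle $\varphi$ is the character of an $N$-dimensional closed twisted graded trace on an $N$-dimensional calculus over $A$. If $\varphi$ is left faithful, this trace can be chosen nondegenerate, and it can be chosen left faithful exactly when $\varphi$ is normalized.*

**(c)** *Let $\Omega$ be a left-covariant calculus over any Hopf algebra $A$. Let $\int\neq0$ be closed and $N$-dimensional, and satisfy* (T). *Then $\int$ is left-invariant if and only if its character is. In that case $\int$ is weakly faithful, $\Omega/I$ is an $N$-dimensional left-covariant calculus over $A$, and the induced trace is left-invariant and left faithful.*

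Part (a) contains Theorems 1.1 and 1.2 of [KMT] and their quotient construction. Part (b) gives Theorems 2.1–2.3. Part (c) contains Theorems 4.12 and 4.13. The application to $SU_q(2)$ is Theorem B below.

**A correction.** Theorem 2.3 of [KMT] asserts left faithfulness of the trace without assuming that $\varphi$ is normalized. By (b) this is false: on $A=\mathbb C$, the cyclic 2-cocycle $\varphi(a,b,c)=abc$ is left faithful but not normalized. The reason is that a trace on a non-unital calculus need not vanish on its left kernel. Part (b) proves the assertion in every case where it is true, and supplies a nondegenerate trace in the remaining cases.

### Previous work and what is new

The untwisted correspondence between traces and cocycles is due to Connes [C, III.1]. Khalkhali and Rangipour [KR, §3] state a Hopf-cyclic generalization. The accounts in [HK] and [O] recall results of [KMT]. Schmüdgen and Wagner [SW] compute the $SU_q(2)$ cocycle, taking Woronowicz's calculus as given. The simplest earlier proof of the whole construction that I know is the original one.

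| Step | Proof in [KMT] | Proof here |
|---|---|---|
| Trace property and quotient | Induction with case distinctions in $\bar\Omega$, then a descent argument, then a separate quotient argument | One DG subalgebra of $\Omega\times\Omega$ |
| Covariance and weak faithfulness | A Haar integral, its faithfulness, an averaging projection, Woronowicz's structure theorem for covariant bimodules, and a dual-basis argument | The antipode axiom, used twice |
| $SU_q(2)$ | Eight statements (5.1–5.8), with many cases left to the reader | Three commutation relations and an 8-dimensional algebra |

These simplifications, the removal of the Haar hypothesis from Theorem 4.12, and the correction above are the contributions of this note.

Several ingredients are classical. Propagating the trace property from degree zero is familiar in the untwisted theory. Reading a subalgebra of a product as an isomorphism of quotients is the idea of Goursat's lemma. The computation in (b) is Connes's, with both directions done at once. Identity (4) below is Theorem 4.4 of [KMT], where it is derived from the structure theorem and is not used for covariance; we prove it by the usual calculation for integrals on Hopf algebras.

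## 2. Proof of Theorem A

### Part (a)

Let $Z_k$ be the space of pairs $(x,y)\in\Omega_k\times\Omega_k$ such that
$$\int\eta y=(-1)^{kl}\int x\eta\qquad\text{for all }l\text{ and all }\eta\in\Omega_l^+.\tag{2}$$
Then $Z=\bigoplus_k Z_k$ is a DG subalgebra of $\Omega\times\Omega$. Indeed, for $(x,y)\in Z_k$ and $(x',y')\in Z_m$,
$$\int\eta yy'=(-1)^{m(l+k)}\int x'\eta y=(-1)^{(k+m)l}\int xx'\eta,$$
and, because $\int$ is closed,
$$\int\eta\,dy=(-1)^{l+1}\int(d\eta)y=(-1)^{(k+1)(l+1)}\int x\,d\eta=(-1)^{(k+1)l}\int(dx)\eta.$$

By (T), $Z$ contains $(\sigma(a),a)$ for all $a\in A$; the case $\eta=1^+$ of (2) is the case $\eta=1$ of (T). Since $A$ generates $\Omega$ as a DG algebra, both projections $p_1,p_2:Z\to\Omega$ are onto. Hence
$$I=\{y:(0,y)\in Z\}=p_2(\ker p_1)$$
is a DG ideal. By the definition of $I$, the functional descends to $\Omega/I$ and is nondegenerate there.

Taking $\eta=1^+$ in (2) gives $\int x=\int y$ for all $(x,y)\in Z$. Since $Z$ is an algebra, also $\int x'x=\int y'y$ for all $(x',y')\in Z$. Both $x'$ and $y'$ range over all of $\Omega$, so $x\in I$ if and only if $y\in I$.

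The two surjections $Z\to\Omega/I$ therefore have the same kernel. So $y+I\mapsto x+I$ is a DG automorphism of $\Omega/I$, and (2) says that it is a twist.

The three additional claims follow at once.

- The graph of a DG automorphism extending $\sigma$ is generated by the pairs $(\sigma(a),a)$, so it lies in $Z$.
- If $\int$ is $N$-dimensional, then $\Omega_n\subseteq I$ for $n>N$. Weak faithfulness gives $I\cap A=0$. It also forces $\int\ne0$, so $\Omega_N\not\subseteq I$.
- For homogeneous $y\in I$ and $\eta\in\Omega^+$, self-adjointness gives $\int\eta y^*=\pm\overline{\int y\eta^*}=0$, so $I^*=I$. ∎

### Part (b)

Let $\omega=a_0\,da_1\cdots da_N$, where $a_0\in A$ or $a_0=1^+$. The Leibniz rule gives
$$(-1)^N\omega a_{N+1}=a_0a_1\,da_2\cdots da_{N+1}+\sum_{i=1}^N(-1)^ia_0\,da_1\cdots d(a_ia_{i+1})\cdots da_{N+1}.$$
If $a_0=1^+$, every term under the summation sign is exact. So a closed $N$-dimensional functional with character $\varphi$ satisfies
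$$(-1)^N\!\int\big(\omega a_{N+1}-\sigma(a_{N+1})\omega\big)=
\begin{cases}\mathbf b\varphi(a_0,\dots,a_{N+1}),&a_0\in A,\\ (\varphi-\lambda\varphi)(a_1,\dots,a_{N+1}),&a_0=1^+.\end{cases}\tag{3}$$
These $\omega$ span $\Omega_N^+$, which proves the equivalence.

Given a cocycle $\varphi$, let $\int$ be the $N$-dimensional functional on $\bar\Omega$ with character $\varphi$ that vanishes on exact forms. It satisfies (T) by (3), so it is a twisted graded trace by (a). It descends to the $N$-dimensional calculus $\bar\Omega/\bar\Omega_{>N}$.

Suppose $\varphi$ is left faithful. If $a\in I\cap A$, then
$$\varphi(\sigma(a)a_0,a_1,\dots,a_N)=\int(a_0\,da_1\cdots da_N)a=0,$$
so $a=0$. By (a), $\bar\Omega/I$ is an $N$-dimensional calculus over $A$ with a nondegenerate trace of character $\varphi$. If $\varphi$ is normalized, then $\int1\omega=\int\omega$ for all $\omega$, and this trace is left faithful by (1).

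Conversely, let $\int$ be left faithful, closed and $N$-dimensional on any calculus, with $N\ge1$. Put $\omega=da_1\cdots da_N$. Then $A(\omega-1\omega)=0$, so $\omega-1\omega\in L=0$. Hence $\varphi(1,a_1,\dots,a_N)=\int\omega=0$. ∎

### Part (c)

Invariance of $\varphi$ is exactly invariance of $\int$ on the forms $a_0\,da_1\cdots da_N$, and these span $\Omega_N$. Assume that it holds. For $x,y\in\Omega$, apply invariance to $x_{(0)}y$:
$$S(x_{(-1)})\int x_{(0)}y=S(x_{(-2)})x_{(-1)}y_{(-1)}\int x_{(0)}y_{(0)}=y_{(-1)}\int xy_{(0)}.\tag{4}$$
If $y\in I$, the left side vanishes for every $x$. Writing $\delta(y)$ with linearly independent first factors, we see that its second factors lie in $L=I$. Thus $\delta(I)\subseteq A\otimes I$, and the coaction descends to $\Omega/I$.

If $a\in I\cap A$, then $\Delta(a)\in A\otimes(I\cap A)$, so
$$a\otimes1=a_{(1)}\otimes S(a_{(2)})a_{(3)}\in A\otimes I.$$
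But $1\notin I$, since $\int\neq0$. Hence $a=0$, and $\int$ is weakly faithful. The remaining assertions follow from (a) and (1). ∎

## 3. Woronowicz's three-dimensional calculus

Let $q$ be real with $0<|q|\le1$. Let $A$ be the $*$-algebra with generators $\alpha,\gamma$ and relations
$$\alpha^*\alpha+\gamma^*\gamma=\alpha\alpha^*+q^2\gamma\gamma^*=1,\quad\gamma\gamma^*=\gamma^*\gamma,\quad\alpha\gamma=q\gamma\alpha,\quad\alpha\gamma^*=q\gamma^*\alpha.$$
Its coproduct is $\Delta u_{ij}=\sum_ku_{ik}\otimes u_{kj}$, where $u=\begin{pmatrix}\alpha&-q\gamma^*\\ \gamma&\alpha^*\end{pmatrix}$.

We use the following standard facts, as [KMT] do (see [W1, W2, KS]).

- The monomials $\alpha^k\gamma^l\gamma^{*m}$, with $k\in\mathbb Z$ and $l,m\geq0$, form a basis of $A$. Negative powers of $\alpha$ mean powers of $\alpha^*$.
- The Haar state $h$ is faithful and two-sided invariant, and $h(ba)=h(\sigma_h(a)b)$ for an automorphism $\sigma_h$.
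- Over any Hopf algebra, the forms $w(a)=S(a_{(1)})\,da_{(2)}\in\tilde\Omega_1$ satisfy $\delta w(a)=1\otimes w(a)$. The products $a\,w(x_1)\cdots w(x_n)$ span $\tilde\Omega_n$, and
$$da=a_{(1)}w(a_{(2)}),\qquad dw(a)=-w(a_{(1)})w(a_{(2)}).\tag{5}$$

Define $c:\mathbb Z\to\mathbb R$ by $c(0)=0$ and $c(k+1)=1+q^{-2}c(k)$. Define functionals
$$\chi_0(\alpha^k\gamma^*)=-q^{-1},\qquad\chi_1(\alpha^k)=c(k),\qquad\chi_2(\alpha^k\gamma)=-q,$$
each zero on all other basis monomials. Products of functionals will mean convolution products. Let $K:A\to\mathbb C$ be the homomorphism with $K(u)=\operatorname{diag}(q^{-1},q)$, and let $\rho$ be the automorphism $\rho(a)=a_{(1)}K(a_{(2)})$. Put $(n_0,n_1,n_2)=(1,2,1)$ and $\mu=q^2+q^4$.

Let $\Lambda$ be the algebra with generators $\omega_0,\omega_1,\omega_2$ of degree one and relations
$$\omega_i^2=0,\quad\omega_1\omega_0=-q^4\omega_0\omega_1,\quad\omega_2\omega_0=-q^2\omega_0\omega_2,\quad\omega_2\omega_1=-q^4\omega_1\omega_2.$$
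The eight increasing monomials $\omega_J$, $J\subseteq\{0,1,2\}$, form a basis. Put $\theta=\omega_0\omega_1\omega_2$ and $\omega_i\omega_j\omega_k=t_{ijk}\theta$. The non-zero coefficients are
$$t_{012}=1,\qquad t_{021}=t_{102}=-q^4,\qquad t_{120}=t_{201}=q^6,\qquad t_{210}=-q^{10}.$$
The 3-dimensional functional on $\tilde\Omega$ defined in [KMT, §5] is precisely
$$\int a\,w(x)w(y)w(z)=h(a)\sum_{i,j,k}t_{ijk}\,\chi_i(x)\chi_j(y)\chi_k(z).\tag{6}$$

Finally, let $E=A\otimes\Lambda$ be the graded algebra with $\omega_ia=\rho^{n_i}(a)\omega_i$. This is well defined because the relations of $\Lambda$ are homogeneous for the weights $n_i$. We do not assume that $E$ has a differential: Theorem A will supply it.

**Theorem B** ([KMT, §5]). *The functional* (6) *is a self-adjoint, left-invariant, closed twisted graded trace whose twist extends $\sigma_h\rho^4$. The quotient $\tilde\Omega/I$ is Woronowicz's left-covariant $*$-calculus. That is, it is $E$ with $da=\sum_i a_{(1)}\chi_i(a_{(2)})\omega_i$ and $d\omega_i=\beta_i$, where*
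$$\beta_0=\mu\,\omega_0\omega_1,\qquad\beta_1=q\,\omega_0\omega_2,\qquad\beta_2=\mu\,\omega_1\omega_2.$$

We need the following identities of Woronowicz [W1]. We include a proof, using his device of triangular matrices.

**Lemma.** *For $a,b\in A$ and $i=0,1,2$,*
$$\chi_i(ab)=\chi_i(a)K^{n_i}(b)+\varepsilon(a)\chi_i(b).\tag{7}$$
*Moreover,*
$$\chi_0\chi_1-q^4\chi_1\chi_0=-\mu\chi_0,\quad\chi_1\chi_2-q^4\chi_2\chi_1=-\mu\chi_2,\quad\chi_0\chi_2-q^2\chi_2\chi_0=-q\chi_1.\tag{8}$$

*Proof.* Write $e_{jk}$ for the $2\times2$ matrix units. Send
$$\alpha\mapsto M=\begin{pmatrix}1&\chi_i(\alpha)\\0&q^{-n_i}\end{pmatrix},\quad\alpha^*\mapsto M^{-1},\quad\gamma\mapsto\chi_i(\gamma)e_{12},\quad\gamma^*\mapsto\chi_i(\gamma^*)e_{12}.$$
The images of $\gamma$ and $\gamma^*$ have zero products, and conjugation by $M$ multiplies them by $q$ (for $i=1$ they are zero). So the relations of $A$ and their adjoints hold, and we obtain an algebra homomorphism. Evaluating on the basis shows that it is $\begin{pmatrix}\varepsilon&\chi_i\\0&K^{n_i}\end{pmatrix}$. This proves (7).

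Let $g$ be $K$ or $\chi_1$. Both vanish on the ideal generated by $\gamma$ and $\gamma^*$. Reduce one leg of $\Delta$ modulo this ideal. For $a=\alpha^k\gamma^l\gamma^{*m}$ and any functional $f$, this gives
$$(gf)(a)=g(\alpha^{k-l+m})f(a),\qquad(fg)(a)=f(a)g(\alpha^{k+l-m}).$$
Since $c(k-1)-q^4c(k+1)=-\mu$, the choice $g=\chi_1$ gives the first two relations in (8). The choice $g=K$ gives $\chi_0K=q^2K\chi_0$ and $K\chi_2=q^2\chi_2K$.

Now put $f=\chi_0\chi_2-q^2\chi_2\chi_0$. By (7),
$$\begin{aligned}f(ab)={}&f(a)K^2(b)+\varepsilon(a)f(b)\\&+\chi_0(a)(K\chi_2-q^2\chi_2K)(b)+\chi_2(a)(\chi_0K-q^2K\chi_0)(b).\end{aligned}$$
The second line vanishes, so $f$ obeys the same product rule as $\chi_1$. On generators, $\chi_0(u)=e_{12}$, $\chi_2(u)=-qe_{21}$ and $\chi_1(u)=e_{11}-q^2e_{22}$. Thus $f(u)=-q\chi_1(u)$, and hence $f=-q\chi_1$. ∎

*Proof of Theorem B.* By (7), $Da=\sum_ia_{(1)}\chi_i(a_{(2)})\omega_i$ is a derivation $A\to E_1$. The algebra $\tilde\Omega$ is the tensor algebra over $A$ of $\tilde\Omega_1$, and $d:A\to\tilde\Omega_1$ is the universal derivation. So there is a graded algebra map $\pi:\tilde\Omega\to E$ with $\pi(a)=a$ and $\pi(da)=Da$. It satisfies
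$$\pi w(a)=\sum_i\chi_i(a)\omega_i.$$
Taking $a=\gamma^*,\alpha,\gamma$ shows that $\pi$ is onto.

Let $\tau$ be the 3-dimensional functional on $E$ with $\tau(a\theta)=h(a)$. Then (6) says that $\int=\tau\pi$. It is left-invariant because $h$ and the forms $w(x)$ are. It satisfies (T) with $\sigma=\sigma_h\rho^4$, because
$$\tau(b\theta a)=h(b\rho^4(a))=\tau(\sigma(a)b\theta).$$

*Closedness.* By (5) and (8),
$$\pi\,dw(a)=-\sum_{i,j}(\chi_i\chi_j)(a)\,\omega_i\omega_j=\sum_i\chi_i(a)\beta_i.\tag{9}$$
In $\Lambda$ we have $\beta_i\omega_j=\omega_i\beta_j$ for all $i,j$. Indeed, both sides vanish unless $i+j=2$, and for $(i,j)=(0,2),(1,1),(2,0)$ both equal $\mu\theta$, $-q^5\theta$, $q^6\mu\theta$ respectively. Hence $\pi\,d(w(x)w(y))=0$, and
$$\int d\big(a\,w(x)w(y)\big)=\int a_{(1)}w(a_{(2)})w(x)w(y)=0.$$
The last equality holds because $h(a_{(1)})\chi_i(a_{(2)})=h(a)\chi_i(1)=0$. By Theorem A, $\int$ is a twisted graded trace and $\tilde\Omega/I$ is a 3-dimensional left-covariant calculus.

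*The quotient.* Let $y=\sum_Ja_J\omega_J\in E$ be homogeneous and non-zero. Choose $J$ with $a_J\ne0$, and let $J'$ be its complement. Then $\tau(b\,\omega_{J'}y)$ is a non-zero constant times $h(b\rho^n(a_J))$, where $n=\sum_{i\in J'}n_i$. This is non-zero for $b=\rho^n(a_J)^*$. Hence $I=\ker\pi$, so $\tilde\Omega/I\cong E$. The induced differential equals $D$ on $A$, and it sends $\omega_i$ to $\beta_i$ by (9).

*Self-adjointness.* Put $\omega_0^*=q\omega_2$, $\omega_1^*=-\omega_1$ and $\omega_2^*=q^{-1}\omega_0$. Extend by the graded rule $(xy)^*=(-1)^{kl}y^*x^*$ for $x,y$ of degrees $k,l$. This permutes the relations of $\Lambda$ up to scalars. It respects $\omega_ia=\rho^{n_i}(a)\omega_i$ because $\rho(\rho(a)^*)=a^*$. So it defines a graded involution of $E$. We have
$$\begin{aligned}
(D\alpha)^*&=(\alpha\omega_1+q^2\gamma^*\omega_2)^*=\gamma\omega_0-q^2\alpha^*\omega_1=D(\alpha^*),\\
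(D\gamma)^*&=(\gamma\omega_1-q\alpha^*\omega_2)^*=-q^{-1}\alpha\omega_0-q^2\gamma^*\omega_1=D(\gamma^*),
\end{aligned}$$
so $\pi$ preserves the involution. Finally, $\theta^*=\theta$, and $h\rho=h$ by invariance of $h$. Therefore
$$\tau((a\theta)^*)=h(\rho^4(a^*))=\overline{h(a)},$$
and $\int=\tau\pi$ is self-adjoint. ∎

## References

[C] A. Connes, *Noncommutative Geometry*, Academic Press, 1994.

[HK] T. Hadfield and U. Krähmer, *Twisted homology of quantum SL(2)*, arXiv:math/0405249.

[KMT] J. Kustermans, G. J. Murphy and L. Tuset, *Differential calculi over quantum groups and twisted cyclic cocycles*, J. Geom. Phys. 44 (2003), 570–594; arXiv:math/0110199.

[KR] M. Khalkhali and B. Rangipour, *Cup products in Hopf-cyclic cohomology*, arXiv:math/0411003.

[KS] A. Klimyk and K. Schmüdgen, *Quantum Groups and Their Representations*, Springer, 1997.

[O] R. Ó Buachalla, *Presentation of certain new trends in noncommutative geometry*, MSc thesis, arXiv:1108.0447.

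[SW] K. Schmüdgen and E. Wagner, *Examples of twisted cyclic cocycles from covariant differential calculi*, arXiv:math/0305168.

[W1] S. L. Woronowicz, *Twisted SU(2) group. An example of a non-commutative differential calculus*, Publ. RIMS 23 (1987), 117–181.

[W2] S. L. Woronowicz, *Compact matrix pseudogroups*, Comm. Math. Phys. 111 (1987), 613–665.
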